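\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ts}{T_{\mathrm{s}}}\newcommand{\EHx}{E_{\mathrm{Hx}}}
\newcommand{\Ec}{E_{\mathrm{c}}}\newcommand{\EGL}{E^{\mathrm{GL2}}}
\newcommand{\vx}{v_{\mathrm{x}}}\newcommand{\vH}{v_{\mathrm{H}}}
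\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Span}{Span}

\title[The high-density limit of the correlation energy]{On the high-density limit of the correlation energy, and on G\"orling--Levy perturbation theory in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Levy--Lieb and Lieb functionals of Coulomb electrons in $\R^3$, at fixed density and small coupling $\lambda$. For Kohn--Sham densities with a spectral gap, we prove that the exact exchange potential exists and that the G\"orling--Levy expansion holds to second order. Equivalently, the correlation energy converges to the GL2 energy under high-density scaling. No representability of the density at positive coupling is assumed. We also show that this result is optimal. For every $b>0$ there is a smooth compactly supported Kohn--Sham potential for which the remainder exceeds $\lambda^{2+b}$, so that the expansion has no third order. Without a gap the limit can be infinite: for the hydrogenic beryllium density, the correlation energy diverges as the power $2/3$ of the scaling factor.
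\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perturbation theory at fixed density}

The central object of density functional theory is the lowest energy $F_\lambda[\rho]$ of $N$ electrons with density $\rho$, the Coulomb repulsion being multiplied by $\lambda$ \cite{Levy79,Lieb83}. G\"orling and Levy \cite{GL93,GL94} derived the formal expansion
\begin{equation}\label{eq:GL}
F_\lambda[\rho]=\Ts[\rho]+\lambda\EHx[\rho]+\lambda^2\EGL[\rho]+\lambda^3E^{\mathrm{GL3}}[\rho]+\cdots
\end{equation}
for densities of non-degenerate Kohn--Sham systems. In terms of the scaled densities $\rho_\gamma(x)=\gamma^3\rho(\gamma x)$, the second order says that the correlation energy satisfies
\begin{equation}\label{eq:levy}
\lim_{\gamma\to\infty}\Ec[\rho_\gamma]=\EGL[\rho]>-\infty .
\end{equation}
The finiteness of this limit, put forward by Levy \cite{Levy91}, is one of the exact conditions built into the PBE and SCAN functionals \cite{PBE,SCAN}. Its value is an input of interpolations along the adiabatic connection \cite{SPK}.

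The derivation of \eqref{eq:GL} assumes that $\rho$ is, for all small $\lambda$, the ground state density of a potential $v_\lambda$ which is smooth in $\lambda$. In $\R^3$ there is no theorem to support this. The functionals are nowhere continuous in Lieb's topology \cite{Lammert}, and a recent example shows that representability by a potential in $L^{3/2}+L^\infty$ can be lost when the coupling is changed \cite{OpenAI}. Even the first derivative of $v_\lambda$ is problematic. It involves the exact exchange potential $\vx$, which should solve the integral equation of Sharp and Horton \cite{SH,TS}. This equation is analyzed in \cite{CSSSD}, but to our knowledge it was not known to have a solution for general systems in $\R^3$. The existence of a local exchange potential is questioned in \cite{LCP}.

The closest rigorous result is due to Carvalho Corso and Laestadius \cite{CL}. For spinless fermions on a bounded interval, they prove that the potential depends analytically on the density and on $\lambda$, so that $\vx$ exists and \eqref{eq:GL} converges. On closed manifolds, Su and Liu \cite{SL} invert the non-interacting potential-to-density map near any potential with a gap. In both works the domain is compact and the density is bounded from below, and neither applies to an atom or a molecule in $\R^3$.

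\subsection{Validity and breakdown of the expansion}

We determine how much of \eqref{eq:GL} holds in general in $\R^3$. For any number of electrons, and any Kohn--Sham potential with a gap in a class containing the Coulomb and harmonic ones, the Sharp--Horton equation has a unique solution up to a constant (Theorem~\ref{thm:vx}), and \eqref{eq:levy} is true (Theorem~\ref{thm:main}). The expansion cannot be continued: the remainder $o(\lambda^2)$ cannot be replaced by $O(\lambda^{2+b})$ for any fixed $b>0$, and $E^{\mathrm{GL3}}$ can be $+\infty$ (Theorem~\ref{thm:nodal}). This is in contrast with the one-dimensional result. Finally, the gap cannot be replaced by the uniqueness of the Kohn--Sham state with density $\rho$ (Theorem~\ref{thm:be}).

Our method does not involve $v_\lambda$. As in the variational perturbation theory of Hylleraas \cite{Hylleraas}, the energy is correct to second order as soon as the variational set comes close enough to the first-order wave function. We prove that the states with density $\rho$ do so, by multiplying with a product of one-body factors. The same point of view gives the negative result, because the square of the distance to this set enters the remainder. We bound this distance from below when the highest orbital has a nodal plane. Such planes are known in the chemistry literature to cause anomalous asymptotics, see Della Sala and G\"orling \cite{DSG}, K\"ummel and Perdew \cite{KP}, and Gori-Giorgi, G\'al and Baerends \cite{GGB}.

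\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:def} introduces the functionals, the Kohn--Sham system and the class of potentials in which $\vx$ is sought.
\item Section~\ref{sec:pos} states the results at second order, and Section~\ref{sec:neg} the two results showing their optimality.
\item Sections~\ref{sec:pvx} and~\ref{sec:pmain} prove the results of Section~\ref{sec:pos}.
\item Section~\ref{sec:bounds} collects estimates on $\vx$ near a nodal plane. Sections~\ref{sec:pnodal} and~\ref{sec:pbe} prove the results of Section~\ref{sec:neg}.
\item Appendix~\ref{sec:not} lists the notation.
\end{itemize}

\section{Definitions and assumptions}\label{sec:def}

The letters $c,C$ denote positive constants which may depend on the Kohn--Sham system, but not on $\lambda$. We write $f\asymp g$ for $cg\le f\le Cg$, and $\ps{x}=(1+|x|^2)^{1/2}$. We fix $\eta\in C_c^\infty(\R^3,[0,1])$ equal to $1$ on the unit ball, and set $\eta_R=\eta(\cdot/R)$.

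\subsection{States and densities}

Let $N\ge2$ and $n=\lceil N/2\rceil$. Let $\cH$ be the subspace of $\bigwedge^NL^2(\R^3\times\{\uparrow,\downarrow\})$ with $n$ spins up and $N-n$ spins down. Remark~\ref{rem:spin} shows that this restriction is harmless. We set
\[
T=-\sum_{k=1}^N\Delta_{x_k},\qquad W=\sum_{k<l}\frac1{|x_k-x_l|},\qquad \hat f=\sum_{k=1}^Nf(x_k).
\]
By Hardy's inequality, $W$ is bounded from $H^1$ to $L^2$. With $a_{x,s}\Psi=\sqrt N\,\Psi(x,s,\cdot)$, the transition density, the density and the kinetic energy density are
\[
\rho_{\Psi,\Psi'}(x)=\re\sum_s\ps{a_{x,s}\Psi,a_{x,s}\Psi'},\quad \rho_\Psi=\rho_{\Psi,\Psi},\quad \tau_\Psi(x)=\sum_s\|\nabla_xa_{x,s}\Psi\|^2 .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\rho_{\Psi,\Psi'}|\le\sqrt{\rho_\Psi\rho_{\Psi'}},\qquad |\nabla\rho_{\Psi,\Psi'}|\le\sqrt{\rho_\Psi\tau_{\Psi'}}+\sqrt{\tau_\Psi\rho_{\Psi'}}.
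\end{equation}

\subsection{Constrained search}

For $\lambda\ge0$, the Levy--Lieb and Lieb functionals are
\[
F^{\mathrm{LL}}_\lambda[\rho]=\min_{\rho_\Psi=\rho}\ps{\Psi,(T+\lambda W)\Psi},\qquad
F^{\mathrm{L}}_\lambda[\rho]=\min_{\rho_\Gamma=\rho}\Tr\,(T+\lambda W)\Gamma ,
\]
where $\Psi$ and $\Gamma$ run over the pure and the mixed states on $\cH$. The minima are attained when $\sqrt\rho\in H^1$ and $\int\rho=N$ \cite{Lieb83}. All our statements hold for both functionals, and $F_\lambda$ stands for either of them.

\subsection{The Kohn--Sham system}

Let $v$ be a real potential with
\begin{equation}\label{eq:v}
v\in L^2_{\mathrm{loc}}(\R^3),\qquad v_-\in L^2(\R^3)+L^\infty(\R^3).
\end{equation}
Let $h=-\Delta+v$, and let $\mu_1\le\mu_2\le\cdots$ be its min-max values. We denote by $\fq$ the space of real functions in its form domain, with the form norm. Smooth compactly supported functions are dense in $\fq$. Except in Theorem~\ref{thm:be}, we assume the gap condition
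\begin{equation}\label{eq:gap}
\mu_k<\mu_{k+1}\qquad\text{for }k\in\{n,N-n\}.
\end{equation}

For $i\le n$ let $e_i=\mu_i$ and $s_i={\uparrow}$, and let $\phi_i$ be real orthonormal functions with $h\phi_i=e_i\phi_i$. For $n<i\le N$ let $e_i=e_{i-n}$, $\phi_i=\phi_{i-n}$ and $s_i={\downarrow}$. The $\phi_i$ are continuous and belong to $H^2_{\mathrm{loc}}$, and we can take $\phi_1>0$ everywhere by Harnack's inequality \cite{Simon}. We write $i\sim j$ when $s_i=s_j$. Let $P_i$ be the orthogonal projection onto $\Span\{\phi_j:j\sim i\}$, and $P_i^\perp=1-P_i$.

The Kohn--Sham state $\Phi$ is the Slater determinant of the $\phi_i\otimes s_i$. With $\phi=(\phi_1,\dots,\phi_N)$, its density is $\rho=|\phi|^2>0$. It is a ground state of $H_0=T+\hat v$, with energy $E_0$. On the form domain $Q$ of $H_0$ we define
\[
\fh(\chi)=\ps{\chi,(H_0-E_0)\chi}.
\]
By \eqref{eq:gap}, $\fh(\chi)\asymp\|\chi\|_Q^2$ for $\chi\perp\Phi$. The partial inverse $\cR$ of $H_0-E_0$, which vanishes on $\Phi$, is thus bounded from the dual space $Q'$ to $Q$.

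Set $\Ts=\ps{\Phi,T\Phi}$ and $\EHx=\ps{\Phi,W\Phi}$. Every state $\Gamma$ with density $\rho$ satisfies
\begin{equation}\label{eq:kin}
\Tr T\Gamma=\Ts+\Tr\,(H_0-E_0)\Gamma ,
\end{equation}
so $F_0[\rho]=\Ts$. The correlation energy is $\Ec[\rho]=F_1[\rho]-\Ts-\EHx$. Since a dilation by $\gamma$ multiplies $T$ by $\gamma^2$ and $W$ by $\gamma$, we have
\begin{equation}\label{eq:scal}
\Ec[\rho_{1/\lambda}]=\cE(\lambda):=\lambda^{-2}\big(F_\lambda[\rho]-\Ts-\lambda\EHx\big).
\end{equation}
The directions which preserve the density to first order form the real vector space
\[
\cK=\{\chi\in Q:\ \chi\perp\Phi,\ \rho_{\Phi,\chi}=0\}.
\]

\subsection{Single excitations and admissible potentials}

Let $a^*$ and $a$ be the creation and annihilation operators. We define two bounded real-linear maps $S:\fq^N\to Q$ and $Z:Q\to\fq^N$ by
\[
S\zeta=\sum_ia^*(\zeta_i\otimes s_i)a(\phi_i\otimes s_i)\Phi,\qquad
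(Z\chi)_i(x)=\re\ps{a(\phi_i\otimes s_i)\Phi,a_{x,s_i}\chi}.
\]
They satisfy $\re\ps{S\zeta,\chi}=\ps{\zeta,Z\chi}$, so $S$ extends to a map from $(\fq')^N$ to $Q'$. With $P^\perp\zeta=(P_i^\perp\zeta_i)_i$, we have
\begin{equation}\label{eq:SZ}
\rho_{\Phi,\chi}=\phi\cdot Z\chi,\qquad S\zeta=\ps{\phi,\zeta}\Phi+SP^\perp\zeta,\qquad ZSP^\perp\zeta=P^\perp\zeta .
\end{equation}
Doubly excited states are annihilated by $Z$, so those in $Q$ belong to $\cK$.

We call a real function $u\in L^{3/2}_{\mathrm{loc}}$ \emph{admissible} if each distribution $u\phi_i$ extends to a continuous linear form on $\fq$. Every $u\in L^{3/2}+L^\infty$ is admissible. For admissible $u$ we set $\hat u\Phi=S(u\phi)\in Q'$. Since $\eta_R\zeta\to\zeta$ in $\fq$ for all $\zeta\in\fq$,
\begin{equation}\label{eq:pair}
\re\ps{\hat u\Phi,\chi}=\lim_{R\to\infty}\int\eta_R\,u\,\rho_{\Phi,\chi}\qquad\text{for all }\chi\in Q.
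\end{equation}

\section{Main results at second order}\label{sec:pos}

\subsection{The exchange potential}

The first Rayleigh--Schr\"odinger vector of $H_0+\lambda(W-\hat u)$ is $-\cR(W-\hat u)\Phi$. The Sharp--Horton equation asks that it leave the density unchanged.

\begin{theorem}[Existence of the exact exchange potential]\label{thm:vx}
Assume \eqref{eq:v} and \eqref{eq:gap}. There is an admissible potential $u$, unique up to an additive constant, such that
\[
\Phi^1:=-\cR(W-\hat u)\Phi\qquad\text{satisfies}\qquad\rho_{\Phi,\Phi^1}=0 .
\]
\end{theorem}

Section~\ref{sec:pvx} contains the proof. The exchange potential is $\vx=u-\vH$, where $\vH=\rho*|\cdot|^{-1}$. The second-order energy of G\"orling and Levy is now well defined, by
\[
\EGL=-\ps{(W-\hat u)\Phi,\cR(W-\hat u)\Phi}=-\fh(\Phi^1).
\]

\subsection{The high-density limit}

\begin{theorem}[Second-order expansion]\label{thm:main}
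Assume \eqref{eq:v} and \eqref{eq:gap}. As $\lambda\to0^+$,
\begin{equation}\label{eq:main}
F_\lambda[\rho]=\Ts+\lambda\EHx+\lambda^2\EGL+o(\lambda^2),
\end{equation}
that is, $\Ec[\rho_\gamma]\to\EGL$ as $\gamma\to\infty$. The minimizers $\Gamma_\lambda$ of $F_\lambda[\rho]$ satisfy
\begin{equation}\label{eq:slope}
\Tr W\Gamma_\lambda=\EHx+2\lambda\EGL+o(\lambda).
\end{equation}
The minimizers $\Psi_\lambda$ of $F^{\mathrm{LL}}_\lambda[\rho]$, with phases such that $\ps{\Phi,\Psi_\lambda}\ge0$, satisfy $\Psi_\lambda=\Phi+\lambda\Phi^1+o(\lambda)$ in $Q$.
\end{theorem}

This theorem is proved in Section~\ref{sec:pmain}.

\subsection{Remarks}

\begin{remark}[A formula without the exchange potential]
Completing the square gives, for all $\chi\in Q$ orthogonal to $\Phi$,
\begin{equation}\label{eq:square}
\fh(\chi)+2\re\ps{W\Phi,\chi}=\EGL+\fh(\chi-\Phi^1)+2\re\ps{\hat u\Phi,\chi}.
\end{equation}
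The last term vanishes on $\cK$ by \eqref{eq:pair}. Hence $\EGL$ is the minimum over $\cK$ of the left side, and $\Phi^1$ is the minimizer.
\end{remark}

\begin{remark}[Unrestricted spin]\label{rem:spin}
The full fermionic space is a direct sum of tensor products of an orbital factor with a spin multiplet, and $T$, $W$, $\hat f$ act on the orbital factors only. Each multiplet contains a vector with $n$ spins up. Any mixed state can therefore be replaced by a mixed state on $\cH$ with the same density and energy. So the unrestricted Lieb functional equals $F_\lambda^{\mathrm L}$, and the unrestricted Levy--Lieb functional lies between $F_\lambda^{\mathrm L}$ and $F_\lambda^{\mathrm{LL}}$. All our bounds on $F_\lambda$ hold for them too.
\end{remark}

\begin{remark}[Self-consistency]
In Theorem~\ref{thm:vx} the potential $v$ is given, as in \eqref{eq:GL}. We do not treat the self-consistent optimized effective potential problem, for which we refer to \cite{BCL}.
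\end{remark}

\section{Main results on the breakdown of the expansion}\label{sec:neg}

In this section $N=4$, so there are two doubly occupied orbitals $\phi_1$ and $\phi_2$. We write $z=x_3$, $\Sigma=\{z=0\}$ and $\bar x=(x_1,x_2,-x_3)$.

\subsection{Heuristics}

Let $e_i=-\kappa_i^2$ and suppose that $\phi_2$ vanishes on $\Sigma$. Along this plane, $\sqrt\rho$ decays like $e^{-\kappa_1|x|}$. Correlation fills in the node, as was argued in \cite{GGB}: the square root of the density of $\Phi^1$ decays only like $e^{-\kappa_2|x|}$ there. A state with density $\rho$ can thus follow $\Phi+\lambda\Phi^1$ only up to the radius $R$ at which $\lambda e^{-\kappa_2R}\approx e^{-\kappa_1R}$. The energy lost is about $\lambda^2e^{-2\kappa_2R}=\lambda^{2+\nu}$, where
\[
\nu=\frac{2\kappa_2}{\kappa_1-\kappa_2}.
\]

\subsection{Systems with a nodal plane}

We assume that
\begin{equation}\label{eq:nodal}
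v\in C_c^\infty(\R^3),\quad v\le0,\quad v(\bar x)=v(x),\quad \mu_2<\mu_3,\quad \phi_2(\bar x)=-\phi_2(x).
\end{equation}
Then $e_i=-\kappa_i^2$ with $\kappa_1>\kappa_2>0$.

\begin{theorem}[No expansion beyond second order]\label{thm:nodal}
Assume \eqref{eq:nodal}.
\begin{itemize}
\item[(i)] If $\nu<1/2$, then for every $b>\nu$ and all small enough $\lambda>0$,
\[
F_\lambda[\rho]\ge\Ts+\lambda\EHx+\lambda^2\EGL+\lambda^{2+b}.
\]
\item[(ii)] For every $\beta<\kappa_1-\kappa_2$, the function $e^{-\beta|x|}(\vx)_-$ does not belong to $L^{3/2}+L^\infty$.
\end{itemize}
Moreover, there are potentials satisfying \eqref{eq:nodal} for which $\nu$ is arbitrarily small.
\end{theorem}

The proof occupies Sections~\ref{sec:bounds} and~\ref{sec:pnodal}.

\subsection{A system without a gap}

Take $v=-2/|x|$ and let $\phi_1,\phi_2$ be the $1s$ and $2s$ orbitals. The $2p$ orbitals have the same energy as $\phi_2$, so \eqref{eq:gap} fails. We keep the definitions of $\Phi$, $\rho$, $\Ts$, $\EHx$ and $\Ec$.

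\begin{theorem}[Divergence for the hydrogenic beryllium density]\label{thm:be}
The determinant $\Phi$ is the only pure or mixed state minimizing $F_0[\rho]$. Nevertheless, for all large $\gamma$,
\[
-C\gamma^{2/3}\le\Ec[\rho_\gamma]\le-c\gamma^{2/3}.
\]
\end{theorem}

We prove this in Section~\ref{sec:pbe}.

\subsection{Remarks}

\begin{remark}[Rate of convergence]
By Theorem~\ref{thm:nodal}, no rate $O(\gamma^{-b})$ holds in \eqref{eq:levy} for all gapped systems. We do not prove a matching upper bound, so we do not claim that $\nu$ is the exact exponent for a given system.
\end{remark}

\begin{remark}[Size of the exchange potential]
Part (ii) shows that Theorem~\ref{thm:vx} would be false in Lieb's class $L^{3/2}+L^\infty$. The analyses of \cite{DSG,KP} predict that $\vx$ stays bounded, with a finite non-zero limit along a nodal surface. For the systems \eqref{eq:nodal}, the exact solution is exponentially unbounded.
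\end{remark}

\begin{remark}[The beryllium series]
It is well known that the $2s$--$2p$ degeneracy makes the correlation energy of four-electron ions grow linearly with the nuclear charge \cite{LS}. Along that series the $2p$ shell keeps a positive occupation. In Theorem~\ref{thm:be} the density constraint forbids this, and the exponent is different.
\end{remark}

\section{Proof of Theorem~\ref{thm:vx}}\label{sec:pvx}

\subsection{Uniqueness}

\begin{lemma}\label{lem:const}
If $w$ is a function such that $w\phi_i\in\Span\{\phi_1,\dots,\phi_N\}$ for all $i$, then $w$ is constant.
\end{lemma}

\begin{proof}
We have $w\phi=M\phi$ for a constant matrix $M$. The function $w=(M\phi)_1/\phi_1$ is continuous. It takes its values in the spectrum of $M$, since $\phi$ never vanishes.
\end{proof}

Let $w$ be the difference of two solutions and $\chi=\cR\hat w\Phi$. Then $\rho_{\Phi,\chi}=0$, so $\fh(\chi)=\re\ps{\hat w\Phi,\chi}=0$ by \eqref{eq:pair}, and $\chi=0$. For all $\zeta\in(\fq')^N$ we have
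\begin{equation}\label{eq:RS}
\cR S\zeta=S\big((h-e_i)^{-1}P_i^\perp\zeta_i\big)_i ,
\end{equation}
the inverses being taken on the range of $P_i^\perp$. With \eqref{eq:SZ} this gives $P_i^\perp(w\phi_i)=0$ for all $i$, and Lemma~\ref{lem:const} applies.

\subsection{Existence}

Let $V_{ij}=(\phi_i\phi_j)*|\cdot|^{-1}$. These functions are bounded by Hardy's inequality, and so is $\vH$. Set
\[
K_i=\sum_{j\sim i}V_{ij}\phi_j,\qquad \cT=\{\zeta\in\fq^N:\phi\cdot\zeta=0\}.
\]
By \eqref{eq:gap}, the functional
\begin{equation}\label{eq:I}
\zeta\mapsto\sum_i\Big(\ps{\zeta_i,(h-e_i)\zeta_i}-2\ps{K_i,\zeta_i}\Big)
\end{equation}
has a unique minimizer $\xi$ on the closed subspace $\{\zeta\in\cT:P_i\zeta_i=0\text{ for all }i\}$. This subspace is defined by finitely many linear conditions in $\cT$. There are therefore real numbers $M_{ij}$ such that the linear form with components
\[
r_i=(h-e_i)\xi_i-\sum_{j\sim i}(V_{ij}+M_{ij})\phi_j\ \in\fq'
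\]
vanishes on $\cT$.

Take $\zeta\in C_c^\infty(\R^3,\R^N)$ and $g=\phi\cdot\zeta/\rho$. Then $g\in H^2$ has compact support, and $\zeta-g\phi\in\cT$. Hence $\ps{r,\zeta}=\ps{r,g\phi}$. We have $(h-e_i)(g\phi_i)=-\phi_i\Delta g-2\nabla\phi_i\cdot\nabla g$, and $\phi\cdot\xi=0$, so that
\[
\sum_i\ps{(h-e_i)\xi_i,g\phi_i}=-2\int\nabla g\cdot\sum_i\xi_i\nabla\phi_i=2\int g\,\dv\sum_i\xi_i\nabla\phi_i .
\]
Here $\dv(\xi_i\nabla\phi_i)=\nabla\xi_i\cdot\nabla\phi_i+\xi_i\Delta\phi_i$ lies in $L^{3/2}_{\mathrm{loc}}$, each term being the product of a function in $L^2_{\mathrm{loc}}$ with a function in $L^6_{\mathrm{loc}}$. We conclude that $r_i=\vx\phi_i$, where
\begin{equation}\label{eq:vx}
\vx:=\frac1\rho\Big(2\dv\sum_i\xi_i\nabla\phi_i-\sum_{i\sim j}(V_{ij}+M_{ij})\phi_i\phi_j\Big)\in L^{3/2}_{\mathrm{loc}} .
\end{equation}
As a formal identity, this expression in terms of the orbital shifts $\xi_i$ is known, see \cite{KP}. Since $r_i\in\fq'$, the potentials $\vx$ and $u=\vH+\vx$ are admissible, and
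\begin{equation}\label{eq:shift}
(h-e_i)\xi_i=\vx\phi_i+\sum_{j\sim i}(V_{ij}+M_{ij})\phi_j .
\end{equation}

The Slater--Condon rules read $W\Phi=\EHx\Phi+SP^\perp(\vH\phi-K)+D$, where $D$ is doubly excited. By \eqref{eq:RS} and \eqref{eq:shift},
\begin{equation}\label{eq:Phi1}
\Phi^1=\cR S(K+\vx\phi)-\cR D=S\xi-\cR D .
\end{equation}
The vector $\cR D$ is doubly excited, so \eqref{eq:SZ} gives $\rho_{\Phi,\Phi^1}=\phi\cdot\xi=0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pmain}

\subsection{Plan of the proof}

For $\chi\in\cK$, the density of $\Phi+\lambda\chi$ is $\rho+\lambda^2\rho_\chi$. We remove this error in Section~\ref{sub:restore} when $\rho_\chi/\rho$ is bounded. This ratio need not be bounded for $\chi=\Phi^1$, so we approximate $\Phi^1$ in Section~\ref{sub:approx}. The upper and lower bounds follow in Sections~\ref{sub:upper} and~\ref{sub:lower}.

\subsection{Restoring the density}\label{sub:restore}

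Let $\cX$ be the real Banach space of the $\Psi\in Q$, and $\cB$ that of the real functions $f\in H^1_{\mathrm{loc}}(\R^3)$, for which the norms
\[
\|\Psi\|_\cX=\|\Psi\|_Q+\|\rho_\Psi/\rho\|_\infty^{1/2},\qquad \|f\|_\cB=\|f\|_\infty+\|\sqrt\rho\,\nabla f\|_2
\]
are finite. The space $\cX$ contains every determinant in $\cH$ whose orbitals lie in $\fq$ and are bounded by $C\sqrt\rho$. The space $\cB$ contains the constants and the functions $\phi_i\phi_j/\rho$.

The next result does not use \eqref{eq:gap}. Prescribing marginals by means of a product factor is the idea of Sinkhorn scaling, and a similar use of the inverse function theorem, in $L^\infty$, appears in \cite{CarLab}. A different construction of wave functions with a given density is in \cite{BDP}.

\begin{proposition}[Restoring the density]\label{prop:restore}
The operator $L:f\mapsto\rho_{\Phi,\hat f\Phi}/\rho$ is an isomorphism of $\cB$. For every $\chi\in\cK\cap\cX$ and all small real $t$, there is $\Psi_t\in Q$ with
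\[
\rho_{\Psi_t}=\rho,\qquad \|\Psi_t-\Phi-t\chi\|_Q\le C_\chi t^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:SZ},
\[
Lf=f+\int\rho f-\sum_{i\sim j}\frac{\phi_i\phi_j}{\rho}\int f\phi_i\phi_j ,
\]
so $L$ is a finite rank perturbation of the identity of $\cB$. Apart from the second term, it is the operator of the Krieger--Li--Iafrate approximation \cite{KLI,CSSSD}. If $Lf=0$, then $\|\hat f\Phi\|^2=\int\rho fLf=0$. By \eqref{eq:SZ} and Lemma~\ref{lem:const}, $f$ is constant, hence zero. The Fredholm alternative shows that $L$ is invertible.

Let $J_f=\prod_k(1+f(x_k))$. For $\Psi\in\cX$ we have $\rho_{J_f\Psi}\le(1+\|f\|_\infty)^{2N}\rho_\Psi$ and
\[
\sum_k\big\|\,|\nabla f(x_k)|\,\Psi\big\|^2=\int|\nabla f|^2\rho_\Psi\le\|f\|_\cB^2\|\Psi\|_\cX^2 .
\]
Thus $(f,\Psi)\mapsto J_f\Psi$ is a continuous polynomial map from $\cB\times\cX$ to $\cX$. By \eqref{eq:CS} and $\nabla\sqrt\rho\in L^2$, the bilinear map $(\Psi,\Psi')\mapsto\rho_{\Psi,\Psi'}/\rho$ is continuous from $\cX\times\cX$ to $\cB$. Therefore
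\[
\mathcal F(f,\Psi)=\rho_{J_f\Psi}/\rho-1
\]
is smooth from $\cB\times\cX$ to $\cB$. It vanishes at $(0,\Phi)$, where its derivative in $f$ is $2L$. For $\chi\in\cK\cap\cX$ we have $\mathcal F(0,\Phi+t\chi)=t^2\rho_\chi/\rho$. The implicit function theorem gives $f_t=O(t^2)$ in $\cB$ with $\mathcal F(f_t,\Phi+t\chi)=0$, and we take $\Psi_t=J_{f_t}(\Phi+t\chi)$.
\end{proof}

\subsection{Approximating $\Phi^1$}\label{sub:approx}

\begin{lemma}\label{lem:dense}
The vector $\Phi^1$ is in the closure of $\cK\cap\cX$ in $Q$.
\end{lemma}

\begin{proof}
We treat the two terms of \eqref{eq:Phi1} separately. The vector $\cR D$ is a finite sum of antisymmetrized products of $N-2$ occupied spin-orbitals with a two-particle function, which has finite energy and is orthogonal to the occupied spin-orbitals in each variable. Approximate its spin components, in the form norm, by finite sums of products of functions in $C_c^\infty(\R^3)$. Then apply the appropriate projection $P_i^\perp$, which is bounded on $\fq$, in each variable. The resulting orbitals are bounded by multiples of $\sqrt\rho$. This gives doubly excited vectors of $\cX$ which converge to $\cR D$ in $Q$.

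For the other term, set $\xi^k=\eta_k\min(1,k/|\xi|)\,\xi$. These functions are bounded, have compact support, satisfy $\phi\cdot\xi^k=0$, and converge to $\xi$ in $\fq^N$. So $\chi^k=SP^\perp\xi^k$ belongs to $\cX$ and converges to $S\xi$ in $Q$. By \eqref{eq:SZ},
\[
\frac{\rho_{\Phi,\chi^k}}{\rho}=-\sum_{i\sim j}\ps{\phi_j,\xi_i^k}\frac{\phi_i\phi_j}{\rho},
\]
which tends to zero in $\cB$ because $P_i\xi_i=0$. Let $f_k$ be the image of this function under $L^{-1}$. The vector $\chi^k-\hat f_k\Phi$ lies in $\cX$, converges to $S\xi$ in $Q$, and has zero transition density with $\Phi$. Its scalar product with $\Phi$ is real, and hence vanishes too.
\end{proof}

\subsection{Upper bound}\label{sub:upper}

Take $\chi\in\cK\cap\cX$, and use the state of Proposition~\ref{prop:restore} with $t=\lambda$ as a trial state. By \eqref{eq:kin}, its energy is
\[
\Ts+\lambda\EHx+\lambda^2\big(\fh(\chi)+2\re\ps{W\Phi,\chi}\big)+O(\lambda^3).
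\]
By \eqref{eq:square}, the bracket equals $\EGL+\fh(\chi-\Phi^1)$. Lemma~\ref{lem:dense} yields
\begin{equation}\label{eq:upper}
\limsup_{\lambda\to0^+}\cE(\lambda)\le\EGL .
\end{equation}

\subsection{Lower bound}\label{sub:lower}

Any state $\Gamma$ can be written as
\begin{equation}\label{eq:dec}
\Gamma=\sum_{k\ge0}|\Psi_k\rangle\langle\Psi_k|,\qquad \alpha:=\ps{\Phi,\Psi_0}\ge0,\qquad \Psi_k\perp\Phi\quad\text{for }k\ge1 .
\end{equation}
To see this, apply $\Gamma^{1/2}$ to an orthonormal basis all of whose vectors but the first are orthogonal to $\Gamma^{1/2}\Phi$. For a pure state, one term is enough.

We use this decomposition for a minimizer $\Gamma_\lambda$, and write $\Psi_0=\alpha\Phi+\lambda\chi_0$ and $\Psi_k=\lambda\chi_k$ for $k\ge1$. All the $\chi_k$ are orthogonal to $\Phi$, and $\alpha^2=1-\lambda^2\sum_k\|\chi_k\|^2$. We get
\begin{equation}\label{eq:W}
\Tr W\Gamma_\lambda=\EHx+2\alpha\lambda\re\ps{W\Phi,\chi_0}+\lambda^2\sum_k\ps{\chi_k,(W-\EHx)\chi_k},
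\end{equation}
while $\Tr T\Gamma_\lambda=\Ts+\lambda^2\sum_k\fh(\chi_k)$. The trial state $\Phi$ shows that $\cE(\lambda)\le0$. Since $\fh$ is coercive, it follows that $\sum_k\|\chi_k\|_Q^2\le C$ for small $\lambda$. In particular $\alpha=1+O(\lambda^2)$, and \eqref{eq:square} gives
\begin{equation}\label{eq:key}
\cE(\lambda)-\EGL=\fh(\chi_0-\Phi^1)+\sum_{k\ge1}\fh(\chi_k)+2\re\ps{\hat u\Phi,\chi_0}+O(\lambda).
\end{equation}

Let $p=(\sum_k\rho_{\chi_k})^{1/2}$. The density constraint, the triangle inequality and \eqref{eq:CS} give
\begin{equation}\label{eq:p}
2\alpha\rho_{\Phi,\chi_0}=\lambda\Big(\rho\sum_k\|\chi_k\|^2-p^2\Big),\qquad \lambda p\le2\sqrt\rho,\qquad \|p\|_{H^1}\le C .
\end{equation}
So $\rho_{\Phi,\chi_0}\to0$ in $L^1$, and every weak limit point of $\chi_0$ in $Q$ belongs to $\cK$. Since $\hat u\Phi\in Q'$, formula \eqref{eq:pair} implies that $\re\ps{\hat u\Phi,\chi_0}\to0$.

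Comparing \eqref{eq:key} with \eqref{eq:upper}, we find that $\cE(\lambda)\to\EGL$ and that $\chi_0\to\Phi^1$ in $Q$. This proves \eqref{eq:main} and the statement on $\Psi_\lambda$. Finally, \eqref{eq:square} with $\chi=\Phi^1$ gives $\re\ps{W\Phi,\Phi^1}=\EGL$, so \eqref{eq:slope} follows from \eqref{eq:W}. \qed

\section{Bounds on the exchange potential near a nodal plane}\label{sec:bounds}

We assume \eqref{eq:nodal} in this section and the next. To obtain Theorem~\ref{thm:nodal} from \eqref{eq:key}, we need a quantitative lower bound on $\re\ps{\hat u\Phi,\chi_0}$. The potential $u$ is large near $\Sigma$, and the point is to show that its largest part has the favorable sign. We set
\[
\delta=\kappa_1-\kappa_2,\qquad \omega=e_2-e_1=\delta^2+2\delta\kappa_2,\qquad \sigma=\phi_1^2+\phi_2^2=\rho/2 .
\]

\subsection{The orbitals}

The function $\phi_2$ is the Dirichlet ground state of $h$ in $\{z>0\}$. By Hopf's lemma we can choose its sign so that $\phi_2=z\varphi$, with $\varphi$ smooth, even in $z$ and positive.

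\begin{lemma}\label{lem:orb}
We have $\phi_1\asymp\ps{x}^{-1}e^{-\kappa_1|x|}$ and $\varphi\asymp\ps{x}^{-2}e^{-\kappa_2|x|}$. The gradients of $\log\phi_1$ and $\log\varphi$ are bounded, and $\nabla\log\varphi=-\kappa_2x/|x|+O(1/|x|)$ at infinity.
\end{lemma}

\begin{proof}
Let $g_i(r)=e^{-\kappa_i\sqrt r}/(4\pi\sqrt r)$, so that $\phi_i(x)=\int g_i(|x-y|^2)|v(y)|\phi_i(y)\dd y$. This gives the claims on $\phi_1$. Since $|x-\bar y|^2=|x-y|^2+4zy_3$, we also have, for large $|x|$,
\[
\varphi(x)=\int_{y_3>0}4y_3|v(y)|\phi_2(y)\int_0^1(-g_2')\big(|x-y|^2+4tzy_3\big)\dd t\dd y .
\]
The argument of $g_2'$ is $|x|^2+O(|x|)$, and its gradient in $x$ is $2x+O(1)$. For large $r$ we have $-g_2'(r)\asymp r^{-1}e^{-\kappa_2\sqrt r}$ and $g_2''(r)/g_2'(r)=-\kappa_2/(2\sqrt r)+O(1/r)$. The integrand being non-negative, the claims on $\varphi$ follow.
\end{proof}

We introduce the smooth functions
\[
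\ep=\phi_1/\varphi\asymp\ps{x}e^{-\delta|x|},\qquad \ell=\sqrt{z^2+\ep^2},\qquad \theta=\arctan(\phi_2/\phi_1).
\]
Then $\sigma=\varphi^2\ell^2$, $\cos\theta=\ep/\ell$ and $\sin\theta=z/\ell$. The functions $\ep$, $\nabla\log\ep$ and $\nabla\ell$ are bounded. From $\sigma\nabla\theta=\phi_1\nabla\phi_2-\phi_2\nabla\phi_1$ we obtain
\begin{equation}\label{eq:theta}
\dv(\sigma\nabla\theta)=-\omega\sigma\sin\theta\cos\theta,\qquad \nabla\theta=\ep\ell^{-2}(\nabla z-z\nabla\log\ep).
\end{equation}

\begin{lemma}\label{lem:U}
The function $U=|\nabla\theta|^2+\omega\sin^2\theta$ satisfies
\[
U\ge c,\qquad \liminf_{|x|\to\infty}U\ge\omega,\qquad \cos\theta\le C\sqrt\ep\,U .
\]
Moreover, $\int\ep\ell^{-2}g^2\le C\|g\|_{H^1}^2$ for all real $g\in H^1(\R^3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta} there is $z_0>0$ such that $|\nabla\theta|\ge\ep/(2\ell^2)$ for $|z|\le z_0$. For $|z|\ge z_0$ we have $\cos\theta\le\ep/z_0$. Hence $\cos^2\theta\le C\ep(1+|\nabla\theta|)$ everywhere, and
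\[
U=|\nabla\theta|^2+\omega-\omega\cos^2\theta\ge(1-C\ep)(|\nabla\theta|^2+\omega).
\]
Since $U$ is continuous and positive, and $\ep\to0$ at infinity, we get $U\ge c(1+|\nabla\theta|^2)$ and the three claims on $U$.

For $|z|\le1$ we have $\ep(x)\asymp\ep(x_1,x_2,0)$, and for $|z|\ge1$ we have $\ep\ell^{-2}\le Cz^{-2}$. So $\int_\R\ep\ell^{-2}\dd z\le C$ uniformly in $(x_1,x_2)$. We conclude with $\sup_zg^2\le\int_\R(g^2+|\partial_zg|^2)\dd z$.
\end{proof}

We will also use the identity
\begin{equation}\label{eq:refl}
\frac1{|x-y|}-\frac1{|x-\bar y|}=\frac{4x_3y_3}{|x-y|\,|x-\bar y|\,(|x-y|+|x-\bar y|)} .
\end{equation}
The function $V_{12}$ is the integral of this kernel against $\phi_1\phi_2$ over $\{y_3>0\}$. It is odd in $z$, bounded and Lipschitz. Therefore
\begin{equation}\label{eq:V12}
cz\ps{x}^{-3}\le V_{12}\le C\min(z,1)\le C\sin\theta\qquad\text{for }z>0 .
\end{equation}

\subsection{The orbital shifts}

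By uniqueness, the minimizer of \eqref{eq:I} has the symmetries of the problem: $\xi_3=\xi_1$ is even in $z$, and $\xi_4=\xi_2$ is odd. The condition $\phi\cdot\xi=0$ then means that
\[
\xi_1=\vartheta\phi_2,\qquad \xi_2=-\vartheta\phi_1 ,
\]
where $\vartheta\in H^1_{\mathrm{loc}}$ is odd in $z$ and $\sqrt\sigma\,\vartheta\in L^2$.

Multiply \eqref{eq:shift} by $\phi_2$ for $i=1$ and by $\phi_1$ for $i=2$, and subtract. This eliminates $\vx$. The only even term in the resulting equation is $M_{12}\phi_2^2-M_{21}\phi_1^2$, so $M_{12}=M_{21}=0$. What remains is
\begin{equation}\label{eq:vartheta}
-\sigma^{-1}\dv(\sigma\nabla\vartheta)-\omega\cos(2\theta)\,\vartheta=-\cos(2\theta)V_{12}+V\sin\theta\cos\theta ,
\end{equation}
where $V=V_{11}-V_{22}+M_{11}-M_{22}$ is smooth and bounded. In particular $\vartheta$ is smooth. By \eqref{eq:vx} and \eqref{eq:theta},
\begin{equation}\label{eq:vx2}
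\vx=-2\nabla\theta\cdot\nabla\vartheta+\omega\sin(2\theta)\,\vartheta-\sigma^{-1}\sum_{i,j=1}^2(V_{ij}+M_{ij})\phi_i\phi_j ,
\end{equation}
so $u$ is smooth and even in $z$.

\begin{lemma}\label{lem:shift}
We have $|\vartheta|\le C$ and $|\nabla\vartheta|\le C(1+1/\ell)$ on $\R^3$. For every $\beta\in(0,\delta/2)$,
\[
\partial_z\vartheta\ge-C_\beta\,e^{(\delta-\beta)|x|}\qquad\text{on }\Sigma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the operator on the left of \eqref{eq:vartheta} maps $\sin\theta$ to $U\sin\theta$. The function $f=\vartheta/\sin\theta$ is smooth on $\R^3$, and $\phi_2f\in L^2$. Outside $\Sigma$ it satisfies
\[
\cM f:=-\phi_2^{-2}\dv(\phi_2^2\nabla f)+Uf=(\sin^2\theta-\cos^2\theta)\frac{V_{12}}{\sin\theta}+V\cos\theta .
\]
From \eqref{eq:V12} and Lemma~\ref{lem:U} we deduce that
\begin{equation}\label{eq:Mf}
-C\sqrt\ep\,U\le\cM f\le CU .
\end{equation}

The operator $\cM$ obeys a maximum principle. Indeed, let $g$ be smooth, with $\phi_2g_+\in L^2$ and $\cM g\le0$ on $\{g>0\}\setminus\Sigma$. Testing with $\phi_2^2\eta_R^2g_+$ gives
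\[
\int\phi_2^2\big(|\nabla(\eta_Rg_+)|^2+U\eta_R^2g_+^2\big)\le\int\phi_2^2g_+^2|\nabla\eta_R|^2 .
\]
The right side tends to zero as $R\to\infty$, so $g\le0$. Taking $g=\pm f-C$ with $C$ large, we find that $f$ is bounded, and hence so is $\vartheta$.

Now let $w$ be a smooth positive function equal to $e^{-\beta|x|}$ for $|x|\ge1$. By Lemma~\ref{lem:orb},
\[
\cM w=\big(U-\beta^2-2\beta\kappa_2+O(1/|x|)\big)w\qquad\text{at infinity}.
\]
We have $\beta^2+2\beta\kappa_2<\omega$ and $\sqrt\ep\le Cw$. By Lemma~\ref{lem:U}, $\cM w\ge c\sqrt\ep\,U$ outside some ball. For $C$ large, the function $g=-f-Cw$ is negative in this ball, and it satisfies $\cM g\le0$ outside of it by \eqref{eq:Mf}. Hence $f\ge-Cw$. Since $\partial_z\vartheta=f/\ep$ on $\Sigma$, this gives the bound on $\Sigma$.

Finally, \eqref{eq:vartheta} now reads $\Delta\vartheta+\nabla\log\sigma\cdot\nabla\vartheta=O(1)$, with $|\nabla\log\sigma|\le C(1+1/\ell)$. On the ball of center $x$ and radius $c\min(1,\ell(x))$, the function $\ell$ is comparable to $\ell(x)$. We rescale this ball to unit size and apply the interior $W^{2,4}$ estimate \cite[Theorem~9.11]{GT}. Sobolev's embedding gives the bound on $\nabla\vartheta(x)$.
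\end{proof}

\subsection{A one-sided bound on $u$}

\begin{proposition}[Upper bound on the exchange potential]\label{prop:u}
Let $\beta\in(0,\delta/2)$. For every non-negative $m\in W^{1,1}(\R^3)$ with compact support,
\[
\int um\le C\int(m+|\nabla m|)(1+\ep\ell^{-2})+C_\beta\int_\Sigma e^{(\delta-\beta)|x|}m .
\]
\end{proposition}

\begin{proof}
Since $u$ is even, it is enough to treat the integral over $\{z>0\}$, where $0<\theta<\pi/2$. Define there
\[
G(\theta)=\int_\theta^{\pi/2}\cos^2t\dd t\le\frac\pi2\cos^3\theta,\qquad X=\frac{G(\theta)}{\cos^2\theta}\nabla\vartheta=\frac{G(\theta)}{\phi_1^2}\,\sigma\nabla\vartheta .
\]
By Lemma~\ref{lem:shift}, $|X|\le C(1+\ep\ell^{-2})$. Moreover,
\[
\dv X=-\nabla\theta\cdot\nabla\vartheta-2\nabla\log\phi_1\cdot X+\frac{G(\theta)}{\cos^2\theta}\,\sigma^{-1}\dv(\sigma\nabla\vartheta),
\]
and the last term is bounded by \eqref{eq:vartheta}. Comparing with \eqref{eq:vx2}, we obtain
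\[
u=2\dv X+O(1+\ep\ell^{-2}).
\]
Since $G(0)=\pi/4$, an integration by parts gives
\[
\int_{z>0}m\dv X=-\int_{z>0}\nabla m\cdot X-\frac\pi4\int_\Sigma m\,\partial_z\vartheta ,
\]
and Lemma~\ref{lem:shift} bounds the last term from above.
\end{proof}

\section{Proof of Theorem~\ref{thm:nodal}}\label{sec:pnodal}

We keep the notation of Section~\ref{sub:lower}, and estimate the terms of \eqref{eq:key}.

\subsection{Treating $\re\ps{\hat u\Phi,\chi_0}$}

We claim that
\begin{equation}\label{eq:err}
\re\ps{\hat u\Phi,\chi_0}\ge-C\lambda^{1/2}.
\end{equation}
By \eqref{eq:pair} and \eqref{eq:p},
\[
2\alpha\re\ps{\hat u\Phi,\chi_0}=O(\lambda)-\lambda\lim_{R\to\infty}\int u\,\eta_Rp^2 .
\]
As $\delta<\kappa_1$, we can fix $\beta\in(0,\delta/2)$ with $\delta-\beta<\kappa_1/2$. Proposition~\ref{prop:u} with $m=\eta_Rp^2$, together with $\|p\|_{H^1}\le C$, gives for $R\ge1$
\[
\lambda\int u\,\eta_Rp^2\le C\lambda+C\|\lambda p\,\ep\ell^{-2}\|_2+C\int_\Sigma e^{(\delta-\beta)|x|}\lambda p^2 .
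\]
By \eqref{eq:p} we have $\lambda p\le C\varphi\ell$. Using $\ep\le\ell$ and Lemma~\ref{lem:U},
\[
\|\lambda p\,\ep\ell^{-2}\|_2^2\le C\lambda\int\ep\ell^{-2}p\,\varphi\le C\lambda\|p\|_{H^1}\|\varphi\|_{H^1}\le C\lambda .
\]
On $\Sigma$ the same inequality reads $\lambda p\le C\phi_1$, so $\lambda p^2\le C\lambda^{1/2}\phi_1^{1/2}p^{3/2}$. The function $e^{(\delta-\beta)|x|}\phi_1^{1/2}$ decays exponentially. By H\"older's inequality and the trace theorem, the integral over $\Sigma$ is at most $C\lambda^{1/2}\|p\|_{L^2(\Sigma)}^{3/2}\le C\lambda^{1/2}$. This proves \eqref{eq:err}.

\subsection{The first-order wave function on the nodal plane}

Write $P=P_1$ and $\psi=P^\perp(z\phi_2)$. This function is even in $z$. It is not zero, because $z\phi_2$ is even and is not a multiple of $\phi_1$. Let $\Theta$ be the three-electron determinant built on $\psi\otimes{\downarrow}$, $\phi_1\otimes{\uparrow}$ and $\phi_1\otimes{\downarrow}$. For $\Psi\in Q$ we define $A\Psi(x)=\ps{\Theta,a_{x,\uparrow}\Psi}$, so that
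\begin{equation}\label{eq:A}
|A\Psi|\le C\sqrt{\rho_\Psi},\qquad \|A\Psi\|_{H^1}\le C\|\Psi\|_Q .
\end{equation}

\begin{lemma}\label{lem:tail}
For $x\in\Sigma$ with $|x|$ large, $|A\Phi^1(x)|\ge c|x|^{-5}e^{-\kappa_2|x|}$.
\end{lemma}

\begin{proof}
Only the components of \eqref{eq:Phi1} in which $\phi_1$ is doubly occupied contribute to $A\Phi^1$. The single excitations contribute $\pm\ps{\psi,\xi_2}\phi_2$, which is zero by parity. The component of $D$ in which both electrons leave $\phi_2$ has the pair function $(P^\perp\otimes P^\perp)\big(\phi_2(x)\phi_2(y)/|x-y|\big)$. As $\psi$ is even, only the part of this function which is even in $y_3$ matters. So $A\Phi^1(x)=\pm\ps{\psi,t(x,\cdot)}$, where $t$ is the solution in the range of $P^\perp\otimes P^\perp$ of
\[
(h_x+h_y-2e_2)\,t=(P^\perp\otimes P^\perp)k,\qquad k(x,y)=\frac{\phi_2(x)\phi_2(y)}2\Big(\frac1{|x-y|}-\frac1{|x-\bar y|}\Big).
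\]

We regard $t$ as a function of $x$ with values in $P^\perp L^2(\R^3)$. Using \eqref{eq:refl} for $|y|\le|x|/2$, and the exponential decay of $\phi_2(y)$ for $|y|\ge|x|/2$, we find that
\[
P^\perp k(x,\cdot)=\phi_2(x)\Big(z\ps{x}^{-3}\psi+O\big((1+|z|)\ps{x}^{-4}\big)\Big)\qquad\text{in }L^2(\R^3).
\]
Since $k$ is also even in $x_3$, the projection in the variable $x$ only subtracts $\phi_1(x)$ times a fixed vector. Let $B$ be the restriction of $\kappa_2^2+h-e_2$ to $P^\perp L^2$. By the gap condition, $B\ge\kappa^2$ for some $\kappa>\kappa_2$. With Lemma~\ref{lem:orb}, the equation becomes
\[
(-\Delta_x+B)\,t=z^2\varphi\,\ps{x}^{-3}\psi+r-vt,\qquad \|r(x)\|\le C(1+z^2)\ps{x}^{-6}e^{-\kappa_2|x|}.
\]
Thus $t$ is the convolution of the right side with $\cG(x)=e^{-|x|\sqrt B}/(4\pi|x|)$, whose norm is at most $e^{-\kappa|x|}/(4\pi|x|)$.

Take $x\in\Sigma$ with $|x|$ large. The function $\ps{\psi,\cG\psi}$ is positive, and it is bounded from below on the unit ball. The first term therefore contributes at least $c|x|^{-5}e^{-\kappa_2|x|}$ to $\ps{\psi,t(x)}$. For the second one, $|x_3'|\le|x-x'|$ implies that
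\[
\|r(x')\|\le C\ps{x-x'}^8e^{\kappa_2|x-x'|}\,\ps{x}^{-6}e^{-\kappa_2|x|},
\]
so it contributes $O(|x|^{-6}e^{-\kappa_2|x|})$. The term $vt$ is square integrable with compact support, and contributes $O(e^{-\kappa|x|})$.
\end{proof}

\subsection{Proof of (i)}

Fix $b'$ with $\nu<b'<\min(b,1/2)$, and define $R$ by $e^{-2\kappa_2R}=\lambda^{b'}$. Then $e^{-\delta R}=\lambda^{b'/\nu}$. On the annulus $\Sigma\cap\{R<|x|<R+1\}$, the bounds \eqref{eq:A} and \eqref{eq:p} give
\[
|A\chi_0|\le Cp\le C\lambda^{-1}\phi_1\le C\lambda^{b'/\nu-1}e^{-\kappa_2R}.
\]
We have $b'/\nu>1$ and $R\asymp|\log\lambda|$. By Lemma~\ref{lem:tail}, it follows that $|A\chi_0|\le|A\Phi^1|/2$ on the annulus when $\lambda$ is small. The trace theorem and \eqref{eq:A} then yield
\[
\fh(\chi_0-\Phi^1)\ge c\,\|A\chi_0-A\Phi^1\|_{L^2(\Sigma)}^2\ge cR^{-9}\lambda^{b'} .
\]
Inserting this and \eqref{eq:err} in \eqref{eq:key}, we conclude that, for small $\lambda$,
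\[
\cE(\lambda)-\EGL\ge c|\log\lambda|^{-9}\lambda^{b'}-C\lambda^{1/2}\ge\lambda^b .
\]

\subsection{Proof of (ii)}

It is enough to consider $\beta\in(0,\delta)$. Suppose that $e^{-\beta|x|}(\vx)_-\in L^{3/2}+L^\infty$. Then \eqref{eq:shift} with $i=1$ gives
\[
(-\Delta+\kappa_1^2)\xi_1\ge V_{12}\phi_2-w\,e^{-(\kappa_1-\beta)|x|}
\]
for some non-negative $w\in L^{3/2}+L^\infty$. For $x_0\in\Sigma$, let $\zeta\in H^1$ be the image under $(-\Delta+\kappa_1^2)^{-1}$ of the area measure of the unit disc of $\Sigma$ centered at $x_0$. We have $0<\zeta\le Ce^{-\kappa_1|x-x_0|}$ everywhere, and $\zeta\ge c$ for $|x-x_0|\le1$.

We test the inequality with $\eta_R\zeta$ and let $R\to\infty$. The left side tends to the integral of $\xi_1=\vartheta\phi_2$ over the disc, which is zero. By \eqref{eq:V12} and Lemma~\ref{lem:orb},
\[
c\ps{x_0}^{-5}e^{-\kappa_2|x_0|}\le\int V_{12}\phi_2\zeta\le Ce^{-(\kappa_1-\beta)|x_0|}\int w\,e^{-\beta|x-x_0|}\dd x\le Ce^{-(\kappa_1-\beta)|x_0|}.
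\]
This is false for large $|x_0|$, since $\kappa_1-\beta>\kappa_2$.

\subsection{Potentials with small $\nu$}

Let $w\in C_c^\infty(\R^3)$ be radial, non-negative and not zero. Let $w_d$ be the sum of its translates by $\pm d$ along the $z$ axis. By the Birman--Schwinger principle, the number of negative eigenvalues of $-\Delta-gw_d$ with a given parity in $z$ equals the number of eigenvalues larger than $1/g$, with that parity, of the compact operator $w_d^{1/2}(-\Delta)^{-1}w_d^{1/2}$.

For large $d$, each parity component of this operator is unitarily equivalent to $w^{1/2}(-\Delta)^{-1}w^{1/2}+O(1/d)$. These operators have positive kernels, both for $w$ and for $w_d$, so their largest eigenvalues are simple. We can thus fix $d$ so that the three largest eigenvalues for $w_d$ satisfy $b_1>b_2>b_3$, the first being even and the second odd. For $g$ slightly larger than $1/b_2$, the potential $v=-gw_d$ has exactly two bound states and satisfies \eqref{eq:nodal}. As $g$ decreases to $1/b_2$, $\kappa_2$ tends to zero while $\kappa_1$ has a positive limit. Hence $\nu\to0$. \qed

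\section{Proof of Theorem~\ref{thm:be}}\label{sec:pbe}

The occupied orbitals and the $2p$ orbitals $\psi_1,\psi_2,\psi_3$ are
\[
\phi_1=\frac{e^{-|x|}}{\sqrt\pi},\qquad \phi_2=\frac{(2-|x|)e^{-|x|/2}}{\sqrt{32\pi}},\qquad \psi_k=\frac{x_ke^{-|x|/2}}{\sqrt{32\pi}} .
\]
The eigenvalue $E_0$ is isolated. Its eigenspace is spanned by the determinants with two electrons in $\phi_1$ and two in $\Span\{\phi_2,\psi_1,\psi_2,\psi_3\}$, and we denote by $\Pi$ the projection onto it. By \eqref{eq:scal}, we have to show that $\Ts+\lambda\EHx-F_\lambda[\rho]\asymp\lambda^{4/3}$ for small $\lambda$.

\subsection{Lower bound}

Let $-w$ be the indicator function of a ball centered at the origin. If the ball is small, the number $c_0=\ps{\psi_k,w\psi_k}-\ps{\phi_2,w\phi_2}$, which does not depend on $k$, is positive. The compression of the bounded operator $\hat w-\int w\rho$ to the range of $\Pi$ is $c_0$ times the number of $2p$ electrons. It is thus at least $c_0(\Pi-|\Phi\rangle\langle\Phi|)$.

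Let $\Gamma$ be a state with density $\rho$ and finite kinetic energy, decomposed as in \eqref{eq:dec}. Set $y=\Tr\,(H_0-E_0)\Gamma$, so that $\Tr\,(1-\Pi)\Gamma\le\min(1,Cy)$. By the Cauchy--Schwarz inequality,
\[
0=\Tr\Big(\hat w-\int w\rho\Big)\Gamma\ge c_0(1-\alpha^2)-C\sqrt y .
\]
If $y=0$, then $\alpha=1$. By \eqref{eq:kin}, this proves the uniqueness statement. In general, since $W\ge0$,
\[
\Tr W\Gamma\ge\alpha^2\EHx-2\|W\Phi\|\sqrt{1-\alpha^2}\ge\EHx-Cy^{1/4}.
\]
Therefore $F_\lambda[\rho]-\Ts-\lambda\EHx\ge\inf_{y\ge0}(y-C\lambda y^{1/4})\ge-C\lambda^{4/3}$.

\subsection{Upper bound}

Let $\Xi$ be obtained from $\Phi$ by replacing both copies of $\phi_2$ with $\psi_3$. It is doubly excited and $|\psi_3|\le C\sqrt\rho$, so $\Xi\in\cK\cap\cX$. Moreover, $H_0\Xi=E_0\Xi$ and
\[
c_1:=\ps{W\Phi,\Xi}=\iint\frac{(\phi_2\psi_3)(x)\,(\phi_2\psi_3)(x')}{|x-x'|}\dd x\dd x'>0 .
\]
Proposition~\ref{prop:restore} provides states $\Psi_t=\Phi-t\,\Xi+O(t^2)$ with density $\rho$. They satisfy $\fh(\Psi_t)=O(t^4)$, because $\Phi-t\,\Xi$ is in the kernel of $H_0-E_0$. By \eqref{eq:kin},
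\[
F_\lambda[\rho]-\Ts-\lambda\EHx\le Ct^4-2c_1\lambda t+C\lambda t^2 .
\]
Taking $t$ equal to a small multiple of $\lambda^{1/3}$ makes the right side at most $-c\lambda^{4/3}$. \qed

\appendix

\section{Table of notations}\label{sec:not}

\begin{center}
\begin{tabular}{c|l}
Symbol & Meaning\\\hline
$F_\lambda$ & Levy--Lieb or Lieb functional at coupling $\lambda$\\
$\cE(\lambda)$ & Correlation energy of $\rho_{1/\lambda}$, see \eqref{eq:scal}\\
$\phi_i$, $e_i$, $\Phi$ & Kohn--Sham orbitals, eigenvalues and determinant\\
$\fq$, $Q$ & One-body and $N$-body form domains\\
$\fh$, $\cR$ & Quadratic form and partial inverse of $H_0-E_0$\\
$S$, $Z$ & Single excitation map and its adjoint\\
$\cK$ & Directions preserving the density to first order\\
$u=\vH+\vx$ & Hartree-exchange potential\\
$\Phi^1$, $\xi_i$ & First-order wave function and orbital shifts\\
$\cX$, $\cB$ & Spaces of wave functions and multipliers, Section~\ref{sub:restore}\\
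$\Sigma$, $\ep$ & Nodal plane, width of the layer where $\phi_1$ dominates\\
$\nu$ & The exponent $2\kappa_2/(\kappa_1-\kappa_2)$
\end{tabular}
\end{center}

\end{document}
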